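\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the Khasminskii type averaging principle for stochastic reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cerrai's averaging principle for slow-fast stochastic reaction-diffusion systems with unbounded multiplicative noise, in any space dimension. Both the convergence in law and the convergence in probability follow from one lemma, in which the slow motion is frozen for a fixed amount of fast time. The initial data need only be square integrable. We also show by an example that, for coloured noise, the original condition on the averaged diffusion coefficient has to be corrected, and we prove the convergence in law under the corrected condition.
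\end{abstract}

\section{Introduction}

Let a finite dimensional diffusion have two components, which evolve on different time scales,
\[
\begin{aligned}
dX_\e&=b(X_\e,Y_\e)\,dt+\sigma(X_\e,Y_\e)\,dw,\\
dY_\e&=\e^{-1}f(X_\e,Y_\e)\,dt+\e^{-1/2}g(X_\e,Y_\e)\,dw.
\end{aligned}
\]
For small $\e$, an interval on which $X_\e$ hardly moves can be very long for $Y_\e$. One therefore expects $X_\e$ to feel only the time averages of its drift $b$ and of its covariance $\sigma\sigma^\star$ along the fast motion. Khasminskii \cite{khas} turned this into a theorem, by cutting time into short blocks and freezing the slow component on each of them.

Cerrai \cite{cerrai} carried this method over to the reaction-diffusion system
\begin{equation}\label{system}
\left\{\begin{aligned}
du_\e&=[A_1u_\e+B_1(u_\e,v_\e)]\,dt+G_1(u_\e,v_\e)Q_1\,dw_1, & u_\e(0)&=u_0,\\
dv_\e&=\frac1\e[A_2v_\e+B_2(u_\e,v_\e)]\,dt+\frac1{\sqrt\e}\,G_2(u_\e,v_\e)Q_2\,dw_2, & v_\e(0)&=v_0,
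\end{aligned}\right.
\end{equation}
in $H=L^2(D)$. Here $A_i$ are elliptic operators on a bounded domain $D\subset\R^d$, and $B_i$, $G_i$ are the composition operators given by Lipschitz functions $b_i$, $g_i$. The noises need not be of trace class. No mixing is required of the fast motion: it is only assumed that certain time averages of expectations converge. The main result, \cite[Theorem 6.2]{cerrai}, states that $u_\e$ converges in law in $C([0,T];H)$ to the solution $\bar u$ of an averaged equation. When $g_1$ does not depend on the fast variable, \cite[Theorem 6.4]{cerrai} gives convergence in probability, under a stronger averaging condition.

Khasminskii's method has since been applied to polynomial nonlinearities \cite{cerrai2}, to almost periodic coefficients \cite{cl} and to rough drifts \cite{cz}. A second approach uses Poisson equations \cite{cf,brehier2,gsx}. It can give rates of convergence, but it relies on smoothness of the coefficients and on mixing. A third one uses occupation measures \cite{kurtz,hss}, and goes through the compactness of the fast motion and its invariant measures. For a slow noise depending on $v_\e$, and under assumptions on time averages alone, the proof in \cite{cerrai} is the only one we know.

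\medskip

Our purpose is to give a much shorter proof. For all $u_0,v_0\in H$ we show that
\begin{equation}\label{weak}
\cL(u_\e)\rightharpoonup\cL(\bar u)\quad\text{in } C([0,T];H),\qquad\text{as }\e\to0
\end{equation}
(Theorem \ref{main}), and that, if $g_1$ does not depend on the fast variable,
\begin{equation}\label{strong}
\lim_{\e\to0}\E\sup_{t\le T}|u_\e(t)-\bar u(t)|_H^p=0,\qquad p\ge1
\end{equation}
(Theorem \ref{main2}). The fractional Sobolev regularity of $u_0$ required in \cite{cerrai} is not needed, and neither is the stronger averaging condition.

One of the hypotheses has to be corrected. The quadratic variation of $\ip{u_\e}{h}_H$ has density $|Q_1G_1h|_H^2$, while the computation in \cite{cerrai} uses $|G_1Q_1h|_H^2$. This makes no difference for space-time white noise, and then the theorem of \cite{cerrai} is a case of Theorem \ref{main}. For coloured noise, \emph{\cite[Theorem 6.2]{cerrai} is false as printed} (Proposition \ref{counter}). We prove \eqref{weak} for white and coloured noise alike, with the averaging condition imposed on the actual covariance. The result on convergence in probability is not affected.

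\medskip

The proof has three steps. First, Young's inequality shows that the diffusion coefficients are Hilbert--Schmidt with values in a slightly larger space. The moment bounds are then read off the mild formulation, and they imply tightness directly.

Next, we take blocks of length $\e L$, with $L$ \emph{fixed}, and we let $L\to\infty$ only after $\e\to0$. On the fast clock each block is the interval $[0,L]$, where freezing the slow motion costs a constant $c_L$ times the modulus of continuity of $u_\e$. This product vanishes with $\e$, whatever the size of $c_L$ and however slowly the modulus decays. Thus the logarithmic block length of \cite{cerrai} and its iterated singular Gronwall inequality disappear, together with the Sobolev and H\"older estimates.

Finally, the integrals over the blocks, centred at their conditional means, are orthogonal. So the assumption on expectations already yields a law of large numbers (Lemma \ref{key}). Applied to the drift and to the covariance of the Fourier coefficients of $u_\e$, it identifies the limit. No Galerkin approximation, Kolmogorov operator or conditional moment bound is involved. The same lemma and the ordinary Gronwall inequality give \eqref{strong}, with no need for the Skorokhod and Gy\"ongy--Krylov arguments.

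These tools have a history, and the simplification comes from the way they are combined. The freezing is Khasminskii's. Averaging conditional expectations over a window of fast time is in the spirit of Kushner's direct averaging \cite[Chapter 5]{kushner}. Centred blocks of fixed length are common in martingale approximation, see for example \cite{dmpu}. The factorization formula is due to Da Prato, Kwapie\'n and Zabczyk \cite{dkz}, and its use for tightness to G\k{a}tarek and Go\l dys \cite{gg}. Limit points are identified as in \cite[Chapter 8]{dpz}. No result of \cite{cerrai} is used.

\section{Assumptions and preliminaries}

We write $|\cdot|_H$ and $\ip\cdot\cdot_H$ for the norm and the scalar product of $H=L^2(D)$, and $|\cdot|_0$ for the norm of $L^\infty(D)$. The space of Hilbert--Schmidt operators from $U$ to $K$ is $\cL_2(U,K)$. For a random variable with values in a normed space, $\|\cdot\|_p$ is its norm in $L^p(\Omega)$. The processes $w_1$ and $w_2$ are cylindrical Wiener processes on $H$ with respect to the same filtration $\{\F_t\}$. They may be dependent, or equal.

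The first two hypotheses are those of \cite{cerrai}.

\begin{Hypothesis}\label{H1}
For $i=1,2$, the operators $A_i$ and $Q_i$ are diagonal in an orthonormal basis $\{e_{i,k}\}$ of $H$, with eigenvalues $-\alpha_{i,k}<0$ and $\lambda_{i,k}\ge0$. For some $\beta_i>0$ and $\rho_i\in(2,\infty]$,
\[
\sum_k\lambda_{i,k}^{\rho_i}|e_{i,k}|_0^2<\infty,\qquad
\sum_k\alpha_{i,k}^{-\beta_i}|e_{i,k}|_0^2<\infty,\qquad
\theta_i:=\frac{\beta_i(\rho_i-2)}{\rho_i}<1.
\]
If $\rho_i=\infty$, the first condition means that $Q_i$ is bounded, and $\theta_i=\beta_i$.
\end{Hypothesis}

Since $|e_{i,k}|_0^2\ge1/|D|$, the operators $Q_i$ are bounded and $\alpha_{i,k}\to\infty$. We put $\lambda:=\min_k\alpha_{2,k}>0$.

\begin{Hypothesis}\label{H2}
The functions $b_i,g_i:D\times\R^2\to\R$ are measurable, and Lipschitz continuous in $(u,v)\in\R^2$ uniformly in $\xi\in D$, with $b_i(\cdot,0,0),\,g_i(\cdot,0,0)\in H$. The Lipschitz constant $L_{b_2}$ of $b_2$ in the variable $v$ satisfies $L_{b_2}<\lambda$, and for some $\gamma<1$
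\[
|g_2(\xi,u,v)|\le c\,(1+|u|+|v|^\gamma).
\]
\end{Hypothesis}

The square integrability at the origin is implicit in \cite{cerrai}. For $x,y\in H$, we denote by $B_i(x,y)$ the function $b_i(\cdot,x,y)$ and by $G_i(x,y)$ the multiplication by $g_i(\cdot,x,y)$. These mappings are Lipschitz continuous with values in $H$ and in $\cL(L^\infty(D),H)$, respectively. For every $\eta>0$,
\begin{equation}\label{growth}
\begin{aligned}
|B_2(x,y)|_H&\le c\,(1+|x|_H)+L_{b_2}|y|_H,\\
\|G_2(x,y)\|_{\cL(L^\infty(D),H)}&\le c_\eta(1+|x|_H)+\eta\,|y|_H.
\end{aligned}
\end{equation}

Fix $\theta\in[\theta_1\vee\theta_2,1)$, and let $K_i$ be the completion of $H$ in the norm
\[
|h|_{K_i}^2=\sum_k\alpha_{i,k}^{-\theta}\ip h{e_{i,k}}_H^2.
\]
As $r^\theta e^{-r}\le1$ for $r\ge0$, we have
\begin{equation}\label{smooth}
\|e^{tA_1}\|^2_{\cL(K_1,H)}\le t^{-\theta},\qquad
\|e^{tA_2}\|^2_{\cL(K_2,H)}\le t^{-\theta}e^{-\lambda t}.
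\end{equation}
Let $U$ be a separable Hilbert space. The \emph{$k$-th row} of $\Phi\in\cL_2(U,K_i)$ is the vector $\Phi_k\in U$ such that $\ip{\Phi_k}{z}_U$ is the coefficient of $e_{i,k}$ in $\Phi z$. Thus $\|\Phi\|^2_{\cL_2(U,K_i)}=\sum_k\alpha_{i,k}^{-\theta}|\Phi_k|_U^2$.

The next lemma is a time independent version of an estimate in the proof of \cite[Lemma 3.1]{cerrai}.

\begin{Lemma}\label{HS}
Let $J\in\cL(L^\infty(D),H)$ be symmetric, that is $\ip{Jh}{k}_H=\ip h{Jk}_H$ for $h,k\in L^\infty(D)$. Then $JQ_i$ defines an element of $\cL_2(H,K_i)$ of norm at most $c\,\|J\|$, whose rows are $Q_iJe_{i,k}$.
\end{Lemma}

\begin{proof}
We drop the index $i$. Young's inequality gives $\lambda_j^2\alpha_k^{-\theta}\le c\,(\lambda_j^\rho+\alpha_k^{-\beta})$, where the first term is omitted if $\rho=\infty$. By symmetry and Parseval's identity,
\[
\sum_{j,k}\lambda_j^2\alpha_k^{-\theta}\ip{Je_j}{e_k}_H^2
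\le c\sum_j\lambda_j^\rho|Je_j|_H^2+c\sum_k\alpha_k^{-\beta}|Je_k|_H^2\le c\,\|J\|^2.
\]
The rows are found from $\ip{JQe_j}{e_k}_H=\ip{e_j}{QJe_k}_H$.
\end{proof}

In particular, $(x,y)\mapsto G_i(x,y)Q_i$ is Lipschitz continuous with values in $\cL_2(H,K_i)$.

For a cylindrical Wiener process $w$ on $U$ and $p\ge2$, we use the Burkholder--Davis--Gundy inequality in the form
\begin{equation}\label{BDG}
\Big\|\int_0^t\Psi(s)\,dw(s)\Big\|_p^2\le c_p\int_0^t\|\Psi(s)\|_p^2\,ds,
\end{equation}
where $\Psi$ takes values in $\cL_2(U,H)$. We put $a:=(1-\theta)/4$ and $\bar p:=2/a$. The following lemma is the standard factorization argument \cite{dkz,gg}.

\begin{Lemma}\label{conv}
Let $p\ge\bar p$ and $T>0$. Let $f$ and $\Phi$ be progressively measurable, with values in $H$ and $\cL_2(U,K_i)$, and set
\[
\begin{aligned}
Z(t)&:=\int_0^te^{(t-s)A_i}f(s)\,ds+\int_0^te^{(t-s)A_i}\Phi(s)\,dw(s),\\
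I(t)&:=\int_0^t\big(\|f(s)\|_p^p+\|\Phi(s)\|_p^p\big)\,ds.
\end{aligned}
\]
If $I(T)<\infty$, then $Z$ has a version which is continuous in $H$, and
\[
\E\sup_{s\le t}|Z(s)|_H^p\le c_{p,T}\,I(t),\qquad t\le T.
\]
A family of such processes for which $I(T)$ is bounded is tight in $C([0,T];H)$.
\end{Lemma}

\begin{proof}
For $b\in\{a,1\}$, let $R_bh(t):=\int_0^t(t-s)^{b-1}e^{(t-s)A_i}h(s)\,ds$. Since $t^{b-1}\in L^{p'}(0,T)$, the operator $R_b$ is bounded from $L^p(0,T;H)$ to $C([0,T];H)$. It is also compact. Indeed, let $P_n$ project onto the first $n$ eigenfunctions. Then $P_nR_b$ is the convolution with a matrix kernel in $L^{p'}$, so it is compact by the Ascoli--Arzel\`a theorem. The norm of $R_b-P_nR_b$ is at most the $L^{p'}$ norm of $t^{b-1}\sup_{k>n}e^{-\alpha_{i,k}t}$, which tends to zero.

By the stochastic Fubini theorem,
\[
Z=R_1f+\frac{\sin\pi a}{\pi}R_aY,\qquad Y(t):=\int_0^t(t-s)^{-a}e^{(t-s)A_i}\Phi(s)\,dw(s).
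\]
From \eqref{smooth} and \eqref{BDG} we get $\|Y(t)\|_p^2\le c\int_0^t(t-s)^{-2a-\theta}\|\Phi(s)\|_p^2\,ds$. As $2a+\theta<1$, Young's convolution inequality yields $\E\int_0^t|Y(s)|_H^p\,ds\le c\,I(t)$. The estimate now follows from the boundedness of $R_1$ and $R_a$. Tightness follows from their compactness and Chebyshev's inequality.
\end{proof}

With Lemma \ref{conv}, the usual Picard iteration applies to every equation whose drift and diffusion are Lipschitz continuous with values in $H$ and $\cL_2(U,K_i)$. It gives a unique mild solution, which belongs to $L^p(\Omega;C([0,T];H))$ for all $p$ and $T$. The law of this solution, like that of the iterates, does not depend on the stochastic basis. The same holds for system \eqref{system}, for each fixed $\e$.

\subsection{The fast motion equation}

For $x,y\in H$, let $v^{x,y}$ be the mild solution of
\begin{equation}\label{fast}
dv=[A_2v+B_2(x,v)]\,dt+G_2(x,v)Q_2\,dw_2,\qquad v(0)=y.
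\end{equation}
By Lemma \ref{conv} and Gronwall's inequality, on bounded time intervals $v^{x,y}$ is Lipschitz continuous in $(x,y)$, with values in $L^p$. The only other fact we need is the Markov property. If $X,Y\in L^{\bar p}(\Omega;H)$ are $\F_0$-measurable and $F$ is continuous with at most quadratic growth, then
\begin{equation}\label{markov}
\E\big(F(X,v^{X,Y}(s))\,\big|\,\F_0\big)=\E F(x,v^{x,y}(s))\big|_{x=X,\,y=Y}.
\end{equation}
For simple $X$ and $Y$ this follows from uniqueness and from the independence of $w_2$ and $\F_0$. The general case follows by continuity.

\subsection{The averaged coefficients}

In the next two hypotheses, $\chi$ is a function such that $\chi(L)\to0$ as $L\to\infty$. The inequalities are required for all $L>0$ and $x,y\in H$.

\begin{Hypothesis}\label{H3}
There is a Lipschitz continuous $\bar B:H\to H$ such that, for $h\in H$,
\[
\Big|\frac1L\int_0^L\E\ip{B_1(x,v^{x,y}(s))}{h}_H\,ds-\ip{\bar B(x)}{h}_H\Big|
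\le\chi(L)\,(1+|x|_H+|y|_H)\,|h|_H.
\]
\end{Hypothesis}

From now on $e_k:=e_{1,k}$ and $\alpha_k:=\alpha_{1,k}$. By Lemma \ref{HS}, the covariance of the slow noise in this basis is
\[
q_{jk}(x,y):=\ip{Q_1G_1(x,y)e_j}{Q_1G_1(x,y)e_k}_H.
\]

\begin{Hypothesis}\label{H4}
There are a separable Hilbert space $U$ and a Lipschitz continuous $\Sigma:H\to\cL_2(U,K_1)$, with rows $\sigma_k(x)$, such that for all $j,k$
\[
\Big|\frac1L\int_0^L\E\,q_{jk}(x,v^{x,y}(s))\,ds-\ip{\sigma_j(x)}{\sigma_k(x)}_U\Big|
\le c_{jk}\,\chi(L)\,(1+|x|_H^2+|y|_H^2).
\]
\end{Hypothesis}

Hypothesis \ref{H3} is that of \cite{cerrai}, restricted to intervals starting at zero. Hypothesis \ref{H4} is discussed in the next section.

\section{The averaged equation}

Let $w$ be a cylindrical Wiener process on $U$. We denote by $\bar u$ the mild solution of
\begin{equation}\label{averaged}
d\bar u=[A_1\bar u+\bar B(\bar u)]\,dt+\Sigma(\bar u)\,dw,\qquad\bar u(0)=u_0.
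\end{equation}
In Subsection \ref{ss:diff} we compare this equation with the one in \cite{cerrai}. That subsection is not used in the proof of the two theorems.

\subsection{The diffusion coefficient}\label{ss:diff}

The averaged equation of \cite{cerrai} is \eqref{averaged} with $U=H$ and $\Sigma=\bar GQ_1$. There $\bar G:H\to\cL(L^\infty(D),H)$ is Lipschitz continuous and, for $t\ge0$ and $h,k\in L^\infty(D)$,
\begin{equation}\label{printed}
\begin{aligned}
\Big|\frac1L\int_t^{t+L}\E\ip{G_1(x,v^{x,y}(s))h}{G_1(x,v^{x,y}(s))k}_H\,ds-\ip{\bar G(x)h}{\bar G(x)k}_H\Big|&\\
\le\chi(L)\,(1+|x|_H^2+|y|_H^2)\,|h|_0|k|_0&.
\end{aligned}
\end{equation}
The operators $\bar G(x)$ are tacitly symmetric. This is used in the proof of \cite[Lemma 3.2]{cerrai}, and it cannot be dropped: if $g_1=1$, every isometry satisfies \eqref{printed}. By Lemma \ref{HS}, $\Sigma=\bar GQ_1$ is then Lipschitz continuous with values in $\cL_2(H,K_1)$, and $\sigma_k(x)=Q_1\bar G(x)e_k$. This has two consequences.

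\begin{enumerate}
\item If $Q_1$ commutes with $G_1(x,y)$ and $\bar G(x)$, for example if $Q_1=I$, then \eqref{printed} implies Hypothesis \ref{H4} with $\Sigma=\bar GQ_1$. This commutation is what the expansion of the trace in \cite[(5.1)]{cerrai} presupposes.
\item For an arbitrary $Q_1$, the same is true once $Q_1$ is applied to both entries of both scalar products in \eqref{printed}.
\end{enumerate}

In both cases, Theorem \ref{main} gives exactly the conclusion of \cite[Theorem 6.2]{cerrai}. Without the correction that conclusion can fail, because \eqref{printed} controls the averages of $g_1(\xi)^2$ but not those of $g_1(\xi)g_1(\xi')$.

\begin{Proposition}\label{counter}
There is a system satisfying Hypotheses \ref{H1}--\ref{H3} and \eqref{printed}, with $1\le g_1\le3$ and $\bar G$ symmetric and positive, for which $u_\e$ does not converge in law to the solution of \eqref{averaged} with $\Sigma=\bar GQ_1$.
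\end{Proposition}

\begin{proof}
Let $D=(0,1)$ and $A_1=A_2=\partial_\xi^2-I$, with Neumann conditions. Let $Q_1=Q_2$ be the orthogonal projection onto the constants, so that $W_i:=Q_iw_i$ are real Brownian motions. Take
\[
b_1=b_2=0,\qquad g_2=1,\qquad g_1(\xi,u,v)=2+\cos(\pi\xi)\sin v.
\]
Hypotheses \ref{H1}--\ref{H3} hold with $\beta_i=1$, $\rho_i=4$ and $\bar B=0$. We have
\[
v^{x,y}(t)=e^{tA_2}y+\int_0^te^{-(t-s)}\,dW_2(s).
\]
If $e^{tA_2}y$ is replaced by $e^{-t}\zeta$, with $\zeta$ an independent real $N(0,1/2)$ variable, the process becomes stationary, and it changes by at most $e^{-t}(|y|_H+|\zeta|)$. Since $g_1^2$ is Lipschitz continuous in $v$, \eqref{printed} holds with $\chi(L)=c/L$ and with $\bar G$ the multiplication by
\[
\bar g(\xi)=\big(4+m\cos^2(\pi\xi)\big)^{1/2},\qquad m:=\E\sin^2\zeta>0.
\]

Now let $u_0=v_0=0$. Then $v_\e(t)$ is constant in space, and hence $\int_Dg_1(\xi,u_\e,v_\e)\,d\xi=2$. So, for every $\e$, the mean $X=\ip{u_\e}{1}_H$ solves
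\[
dX=-X\,dt+2\,dW_1,\qquad X(0)=0.
\]
The mean of $\bar u$ solves the same equation with $\int_D\bar g\,d\xi>2$ in place of $2$. The two laws are different.
\end{proof}

In this example, the same coupling shows that Hypothesis \ref{H4} holds with $U=\R^2$ and $\Sigma z=2z_1+\sqrt m\cos(\pi\xi)\,z_2$. The true limit is thus driven by two independent Brownian motions, which come from the mean and from the fluctuation of $g_1$, as in \cite{brehier}. Since $Q_1$ has rank one, no choice of $\bar G$ can produce it. This is why we allow a general $\Sigma$.

\begin{Remark}
Hypotheses \ref{H3} and \ref{H4} hold, for any $Q_1$, whenever the fast motion is contracting in the sense that, for some $\nu>0$,
\[
\|v^{x,y}(t)-v^{x',y'}(t)\|_2\le c\,|x-x'|_H+c\,e^{-\nu t}|y-y'|_H.
\]
Indeed, take a two-sided noise on a space $\Omega'$. The solutions of \eqref{fast} started from $0$ at time $-n$ converge at time $0$ to some $y^x\in L^2(\Omega';H)$, which is Lipschitz continuous in $x$. The solution started from $y$ at time $-t$ lies within $c\,e^{-\nu t}(1+|x|_H+|y|_H)$ of $y^x$ in $L^2$. Hence both averaging inequalities hold, with $\chi(L)=c/L$ and
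\[
\bar B(x)=\E'B_1(x,y^x),\qquad U=L^2(\Omega';H),\qquad\sigma_k(x)=Q_1G_1(x,y^x)e_k.
\]
The Lipschitz continuity of $\Sigma$ follows from Lemma \ref{HS}.
\end{Remark}

\subsection{Martingale problem and mild solution}

For $z\in C([0,T];H)$ we define
\[
\begin{aligned}
M_k(t,z)&:=\ip{z(t)-u_0}{e_k}_H+\int_0^t\ip{\alpha_kz(s)-\bar B(z(s))}{e_k}_H\,ds,\\
N_{jk}(t,z)&:=M_j(t,z)M_k(t,z)-\int_0^t\ip{\sigma_j(z(s))}{\sigma_k(z(s))}_U\,ds.
\end{aligned}
\]
These functionals are continuous in $z$ and have at most quadratic growth.

We recall the representation theorem \cite[Theorem 8.2]{dpz}. Let $M$ be a continuous square integrable martingale in a separable Hilbert space $K$, with $M(0)=0$. Suppose that its quadratic variation is $\int_0^t\Phi\Phi^\star ds$, for a predictable $\cL_2(U,K)$-valued process $\Phi$. Then $M=\int_0^\cdot\Phi\,dw$ for a cylindrical Wiener process $w$ on $U$, defined on an extension of the stochastic basis.

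\begin{Lemma}\label{mart}
Let $u$ be a random element of $C([0,T];H)$ with finite moments of all orders and with $u(0)=u_0$. If all the processes $M_k(\cdot,u)$ and $N_{jk}(\cdot,u)$ are martingales in the filtration of $u$, then $\cL(u)=\cL(\bar u)$.
\end{Lemma}

\begin{proof}
We have
\[
\sum_k\alpha_k^{-\theta}\,\E M_k(T,u)^2=\E\int_0^T\|\Sigma(u(s))\|_{\cL_2(U,K_1)}^2\,ds<\infty.
\]
By Doob's inequality, $M:=\sum_kM_k(\cdot,u)e_k$ is a continuous square integrable martingale in $K_1$. The assumption on $N_{jk}$ says that its quadratic variation is $\int_0^t\Sigma(u)\Sigma(u)^\star ds$. Hence $M=\int_0^\cdot\Sigma(u)\,dw$. Variation of constants in each coordinate shows that $u$ is a mild solution of \eqref{averaged}, and the law of such a solution is unique.
\end{proof}

\section{A priori bounds for the solution of system \eqref{system}}

From now on $T>0$ and $u_0,v_0\in H$ are fixed, and $\e\in(0,1]$. Constants may depend on $T$, $u_0$, $v_0$ and $p$, but never on $\e$.

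\begin{Proposition}\label{bounds}
Under Hypotheses \ref{H1} and \ref{H2}, for every $p\ge1$,
\[
\E\sup_{t\le T}|u_\e(t)|_H^p+\sup_{t\le T}\E|v_\e(t)|_H^p\le c.
\]
\end{Proposition}

\begin{proof}
We may assume $p\ge\bar p$. The quantities
\[
\phi(t):=\Big\|\sup_{s\le t}|u_\e(s)|_H\Big\|_p,\qquad\psi(t):=\sup_{s\le t}\|v_\e(s)\|_p
\]
are finite. We take $L^p$ norms in the mild equation for $v_\e$ and use \eqref{growth}, Lemma \ref{HS}, \eqref{smooth} and \eqref{BDG}. Rescaling time removes $\e$ from both integrals, and we obtain
\[
\begin{aligned}
\psi(t)\le|v_0|_H&+\big[c\,(1+\phi(t))+L_{b_2}\psi(t)\big]\int_0^\infty e^{-\lambda r}\,dr\\
&+c\,\big[c_\eta(1+\phi(t))+\eta\,\psi(t)\big]\Big(\int_0^\infty r^{-\theta}e^{-\lambda r}\,dr\Big)^{1/2}.
\end{aligned}
\]
Since $L_{b_2}<\lambda$, for small $\eta$ the total coefficient of $\psi(t)$ on the right is less than one. Hence $\psi(t)\le c\,(1+\phi(t))$. Lemma \ref{conv}, applied to the equation for $u_\e$, now gives
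\[
\phi(t)^p\le c+c\int_0^t\big(\phi(s)^p+\psi(s)^p\big)\,ds\le c+c\int_0^t\phi(s)^p\,ds,
\]
and we conclude by Gronwall's inequality.
\end{proof}

\begin{Corollary}\label{tight}
Under Hypotheses \ref{H1} and \ref{H2}, the family $\{\cL(u_\e)\}$ is tight in $C([0,T];H)$. Moreover, the function
\[
\omega(\delta):=\sup_{\e}\Big\|\sup_{s,t\le T,\ |t-s|\le\delta}|u_\e(t)-u_\e(s)|_H\Big\|_{\bar p}
\]
is bounded and tends to zero as $\delta\to0$.
\end{Corollary}

\begin{proof}
By Lemma \ref{conv} and Proposition \ref{bounds}, the processes $u_\e(t)-e^{tA_1}u_0$ form a tight family, and so do the $u_\e$. Compact sets of paths are equicontinuous. Therefore the inner supremum tends to zero in probability, uniformly in $\e$. It is also bounded in $L^{2\bar p}$, and the claim follows.
\end{proof}

\section{The key lemma}

\begin{Lemma}\label{key}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $F:H\times H\to\R$ be such that, for all $x,y,x',y'\in H$ and $L>0$,
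\begin{equation}\label{F1}
|F(x,y)-F(x',y')|\le c\,\big(|x-x'|_H+|y-y'|_H\big)\big(1+|x|_H+|y|_H+|x'|_H+|y'|_H\big)
\end{equation}
and
\begin{equation}\label{F2}
\Big|\frac1L\int_0^L\E F(x,v^{x,y}(s))\,ds\Big|\le c\,\chi(L)\,(1+|x|_H^2+|y|_H^2).
\end{equation}
Then, for every $t\le T$,
\[
\lim_{\e\to0}\E\Big|\int_0^tF(u_\e(s),v_\e(s))\,ds\Big|=0.
\]
\end{Lemma}

\begin{proof}
Fix $L>0$. Below, only the constants denoted by $c_L$ depend on $L$. Put $\delta:=\e L$, $t_k:=k\delta$, $n:=[t/\delta]$ and
\[
X_k:=\int_{t_k}^{t_{k+1}}F(u_\e(s),v_\e(s))\,ds,\qquad0\le k<n.
\]

\emph{Step 1.} By \eqref{F1} and Proposition \ref{bounds}, $\|F(u_\e(s),v_\e(s))\|_2\le c$. Hence $X_k$ and the integral over $[t_n,t]$ have $L^2$ norm at most $c\,\delta$. The variables $X_k-\E(X_k|\F_{t_k})$ are orthogonal, so their sum has $L^2$ norm at most $c\,\delta\sqrt n\le c\sqrt\delta$. This gives
\begin{equation}\label{step1}
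\E\Big|\int_0^tF(u_\e(s),v_\e(s))\,ds\Big|\le c\,(\delta+\sqrt\delta)+\sum_{k<n}\E\big|\E(X_k|\F_{t_k})\big|.
\end{equation}

\emph{Step 2.} Fix $k<n$. For $s\in[0,L]$, set
\[
\tilde u(s):=u_\e(t_k+\e s),\qquad\tilde v(s):=v_\e(t_k+\e s),\qquad
\tilde w(s):=\frac{w_2(t_k+\e s)-w_2(t_k)}{\sqrt\e}.
\]
Then $\tilde w$ is a cylindrical Wiener process for the filtration $\{\F_{t_k+\e s}\}$, and $\tilde v$ is a mild solution of
\[
d\tilde v=[A_2\tilde v+B_2(\tilde u,\tilde v)]\,ds+G_2(\tilde u,\tilde v)Q_2\,d\tilde w.
\]
Let $\hat v$ solve the same equation, with the same initial value, but with $\tilde u(s)$ replaced by $\tilde u(0)$. We know that $\|\tilde u(s)-\tilde u(0)\|_{\bar p}\le\omega(\delta)$. So Lemma \ref{conv}, on the interval $[0,L]$, yields
\[
\|\tilde v(s)-\hat v(s)\|_{\bar p}^{\bar p}\le c_L\int_0^s\big(\omega(\delta)^{\bar p}+\|\tilde v(r)-\hat v(r)\|_{\bar p}^{\bar p}\big)\,dr.
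\]
By Gronwall's inequality, $\|\tilde v(s)-\hat v(s)\|_{\bar p}\le c_L\,\omega(\delta)$, and in particular $\|\hat v(s)\|_{\bar p}\le c_L$. Since $X_k=\frac\delta L\int_0^LF(\tilde u(s),\tilde v(s))\,ds$, condition \eqref{F1} and the Cauchy--Schwarz inequality give
\[
\E|X_k-\hat X_k|\le c_L\,\delta\,\omega(\delta),\qquad\text{where }\hat X_k:=\frac\delta L\int_0^LF(\tilde u(0),\hat v(s))\,ds.
\]
On the other hand, by \eqref{markov}, \eqref{F2} and Proposition \ref{bounds},
\[
\E\big|\E(\hat X_k|\F_{t_k})\big|\le c\,\delta\,\chi(L)\,\E\big(1+|u_\e(t_k)|_H^2+|v_\e(t_k)|_H^2\big)\le c\,\delta\,\chi(L).
\]
We insert these two bounds in \eqref{step1} and use $n\delta\le T$. The result is
\[
\E\Big|\int_0^tF(u_\e(s),v_\e(s))\,ds\Big|\le c\,\big(\e L+\sqrt{\e L}+\chi(L)\big)+c_L\,\omega(\e L).
\]
Now let $\e\to0$, and then $L\to\infty$.
\end{proof}

The mappings $Q_1G_1(x,y)e_k$ and $\sigma_k(x)$ are Lipschitz continuous. Hence the functions
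\[
\ip{B_1(x,y)-\bar B(x)}{e_k}_H,\qquad q_{jk}(x,y)-\ip{\sigma_j(x)}{\sigma_k(x)}_U
\]
satisfy \eqref{F1}. They satisfy \eqref{F2} under Hypotheses \ref{H3} and \ref{H4}, respectively. Under the respective hypothesis, it follows that for each $t\le T$
\begin{align}
r_k^\e(t)&:=\int_0^t\ip{B_1(u_\e,v_\e)-\bar B(u_\e)}{e_k}_H\,ds\longrightarrow0,\label{rk}\\
r_{jk}^\e(t)&:=\int_0^t\big[q_{jk}(u_\e,v_\e)-\ip{\sigma_j(u_\e)}{\sigma_k(u_\e)}_U\big]\,ds\longrightarrow0\label{rjk}
\end{align}
in $L^1(\Omega)$. By Proposition \ref{bounds} these variables are bounded in every $L^p(\Omega)$, uniformly in $t$ and $\e$. So the limits hold in $L^2(\Omega)$ as well.

\section{The averaging limit}

\begin{Theorem}\label{main}
Assume Hypotheses \ref{H1}--\ref{H4}. For all $u_0,v_0\in H$ and $T>0$, the law of $u_\e$ converges weakly in $C([0,T];H)$, as $\e\to0$, to the law of the solution $\bar u$ of \eqref{averaged}.
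\end{Theorem}

\begin{proof}
By Corollary \ref{tight}, it is enough to show that any limit in law $u$ of a sequence $u_{\e_n}$, with $\e_n\to0$, satisfies the assumptions of Lemma \ref{mart}. Clearly $u(0)=u_0$, and $u$ has moments of all orders by Proposition \ref{bounds}.

The martingales
\[
m_k^\e(t):=\int_0^t\ip{Q_1G_1(u_\e,v_\e)e_k}{dw_1}_H
\]
are bounded in $L^2$, and their brackets are $[m_j^\e,m_k^\e](t)=\int_0^tq_{jk}(u_\e,v_\e)\,ds$. The $k$-th coordinate of the slow equation gives
\[
\begin{aligned}
M_k(\cdot,u_\e)&=m_k^\e+r_k^\e,\\
N_{jk}(\cdot,u_\e)&=\big(m_j^\e m_k^\e-[m_j^\e,m_k^\e]\big)+r_{jk}^\e+m_j^\e r_k^\e+r_j^\e m_k^\e+r_j^\e r_k^\e.
\end{aligned}
\]
Let $N$ be any of the functionals $M_k$, $N_{jk}$. By \eqref{rk} and \eqref{rjk}, $N(\cdot,u_\e)$ is an $\{\F_t\}$-martingale plus a term which tends to zero in $L^1$ at each time. Therefore, if $s<t$ and $\Psi$ is bounded and continuous on $C([0,s];H)$,
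\[
\lim_{\e\to0}\E\Big[\Psi(u_\e|_{[0,s]})\big(N(t,u_\e)-N(s,u_\e)\big)\Big]=0.
\]
The expression in square brackets is a continuous function of the path $u_\e$. It has at most quadratic growth, so it is uniformly integrable by Proposition \ref{bounds}. Passing to the limit along $\e_n$, we find that its expectation vanishes at $u$. This means that $N(\cdot,u)$ is a martingale in the filtration of $u$.
\end{proof}

\subsection{Averaging limit in probability}

Suppose now that $g_1$ does not depend on the fast variable. We take for $\bar u$ the solution of \eqref{averaged} with $\Sigma=G_1Q_1$ and $w=w_1$. In \cite[Theorem 6.4]{cerrai}, Hypothesis \ref{H3} is strengthened by moving the absolute value inside the expectation. By Jensen's inequality, that theorem is contained in the following one.

\begin{Theorem}\label{main2}
Assume Hypotheses \ref{H1}--\ref{H3}, and let $g_1$ be independent of the fast variable. Then, for all $u_0,v_0\in H$, $T>0$ and $p\ge1$,
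\[
\lim_{\e\to0}\E\sup_{t\le T}|u_\e(t)-\bar u(t)|_H^p=0.
\]
In particular, $u_\e\to\bar u$ in probability in $C([0,T];H)$.
\end{Theorem}

\begin{proof}
We may assume $p\ge\bar p$. By Lemma \ref{conv} and Proposition \ref{bounds}, the processes
\[
Z_\e(t):=\int_0^te^{(t-s)A_1}\big[B_1(u_\e,v_\e)-\bar B(u_\e)\big]\,ds
\]
are tight in $C([0,T];H)$ and bounded in $L^{2p}(\Omega;C([0,T];H))$. Integration by parts, \eqref{rk} and dominated convergence give
\[
\ip{Z_\e(t)}{e_k}_H=r_k^\e(t)-\alpha_k\int_0^te^{-\alpha_k(t-s)}r_k^\e(s)\,ds\longrightarrow0\quad\text{in }L^1(\Omega).
\]
So zero is the only limit point of $Z_\e$ in law, and hence $\E\sup_{t\le T}|Z_\e(t)|_H^p\to0$.

Now, $u_\e-\bar u-Z_\e$ has the form considered in Lemma \ref{conv}, with $f=\bar B(u_\e)-\bar B(\bar u)$ and $\Phi=[G_1(u_\e)-G_1(\bar u)]Q_1$. By Lipschitz continuity,
\[
\E\sup_{s\le t}|u_\e(s)-\bar u(s)|_H^p\le c\,\E\sup_{s\le T}|Z_\e(s)|_H^p+c\int_0^t\E|u_\e(s)-\bar u(s)|_H^p\,ds,
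\]
and Gronwall's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{brehier2} C.-E. Br\'ehier, \emph{Orders of convergence in the averaging principle for SPDEs: the case of a stochastically forced slow component}, Stochastic Process. Appl. 130 (2020), 3325--3368.

\bibitem{brehier} C.-E. Br\'ehier, \emph{The averaging principle for stochastic differential equations driven by a Wiener process revisited}, arXiv:2104.14196.

\bibitem{cerrai} S. Cerrai, \emph{A Khasminskii type averaging principle for stochastic reaction-diffusion equations}, Ann. Appl. Probab. 19 (2009), 899--948. Statements and numbering are quoted from the preprint arXiv:0805.0294 of May 2008.

\bibitem{cerrai2} S. Cerrai, \emph{Averaging principle for systems of reaction-diffusion equations with polynomial nonlinearities perturbed by multiplicative noise}, SIAM J. Math. Anal. 43 (2011), 2482--2518.

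\bibitem{cf} S. Cerrai, M. Freidlin, \emph{Averaging principle for a class of stochastic reaction-diffusion equations}, Probab. Theory Related Fields 144 (2009), 137--177.

\bibitem{cl} S. Cerrai, A. Lunardi, \emph{Averaging principle for non autonomous slow-fast systems of stochastic RDEs: the almost periodic case}, arXiv:1602.05658.

\bibitem{cz} S. Cerrai, Y. Zhu, \emph{Averaging principle for slow-fast systems of stochastic PDEs with rough coefficients}, arXiv:2212.14552.

\bibitem{dkz} G. Da Prato, S. Kwapie\'n, J. Zabczyk, \emph{Regularity of solutions of linear stochastic equations in Hilbert spaces}, Stochastics 23 (1987), 1--23.

\bibitem{dpz} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{dmpu} J. Dedecker, F. Merlev\`ede, M. Peligrad, S. Utev, \emph{Moderate deviations for stationary sequences of bounded random variables}, arXiv:0711.3924.

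\bibitem{gg} D. G\k{a}tarek, B. Go\l dys, \emph{On weak solutions of stochastic equations in Hilbert spaces}, Stochastics Stochastics Rep. 46 (1994), 41--51.

\bibitem{gsx} Y. Ge, X. Sun, Y. Xie, \emph{Optimal convergence rates in the averaging principle for slow-fast SPDEs driven by multiplicative noise}, arXiv:2101.09076.

\bibitem{hss} W. Hu, M. Salins, K. Spiliopoulos, \emph{Large deviations and averaging for systems of slow-fast stochastic reaction-diffusion equations}, arXiv:1710.02618.

\bibitem{khas} R. Z. Khasminskii, \emph{On the principle of averaging the It\^o's stochastic differential equations} (Russian), Kybernetika 4 (1968), 260--279.

\bibitem{kurtz} T. G. Kurtz, \emph{Averaging for martingale problems and stochastic approximation}, in Applied Stochastic Analysis, Lecture Notes in Control and Information Sciences 177, Springer, 1992, 186--209.

\bibitem{kushner} H. J. Kushner, \emph{Approximation and Weak Convergence Methods for Random Processes, with Applications to Stochastic Systems Theory}, MIT Press, 1984.

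\end{thebibliography}

\end{document}
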